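# Exact islands of global amplitude death in oscillator networks under delayed cyclic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Landau-Stuart oscillators that send a signal along each link through one variable and receive a delayed reply through the other. For equal strengths in the two channels, we obtain a closed-form condition on the coupling strength, delay, frequency and feedback parameter. When it holds, amplitude death occurs from every initial history on every balanced directed network. When it fails, every sufficiently long ring has no stable steady state. This gives all death islands of long rings and the critical feedback for revival of oscillation. No weak-coupling or small-delay assumption is made. For unequal strengths we find the sharp condition for global death in the high-frequency limit.

## 1 Introduction

Coupling can bring self-sustained oscillators to rest at a common steady state. This amplitude death (AD) is useful where oscillation is harmful, and must be avoided where a rhythm carries a function. Both its onset and its removal have therefore been widely studied [1]. Reddy et al. [2] showed that delayed diffusive coupling quenches identical oscillators inside islands of the strength–delay plane. Dodla et al. [3] found the islands of diffusive rings. Zou et al. [4] revived oscillation by weakening the self-term of the coupling with a feedback parameter.

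The linear theory has been extended to different delays in different variables [5] and to general topologies [6]. Delays that depend on the direction of a link have been treated on trees, where the round-trip delay decides stability [7], and on directed graphs [8]. These results concern small perturbations. Atay [9] obtained sufficient conditions for death from large sets of initial states, by averaging under weak nonlinearity and weak reciprocal coupling.

In cyclic interaction, the two directions of a link use different variables. Bera, Majhi and Ghosh [10] introduced a delayed form with an asymmetry parameter $\alpha$ and a feedback parameter $\beta$. They derived linear stability curves for a two-oscillator model with $\alpha=1$, and explored rings of 100 oscillators numerically. Pairs with distributed delay were later studied by local bifurcation analysis [11]. Networks are harder for two reasons. The coupling breaks the rotational symmetry of the oscillators, so the ring modes do not obey the scalar equation of [2–4]. Moreover, the coupling matrices of the two channels need not commute, so a master stability decomposition is generally unavailable.

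In this paper we solve the network problem for $\alpha=1$. We prove that the death region of long cyclic rings is exactly that of two diffusively coupled oscillators with half the delay. Throughout this region, boundary included, death is global on every balanced network. We also treat arbitrary $\alpha$ at high frequency.

## 2 Coupled Landau-Stuart oscillators

Let $A_{ij}\ge0$ be the link weights of a network of $N$ nodes. We call it *balanced* if $d_i=\sum_jA_{ij}=\sum_jA_{ji}>0$ for all $i$. Directed rings and connected undirected graphs are examples. With $Z_i=(x_i,y_i)$, the oscillators obey

$$
\begin{aligned}
\dot x_i&=(1-|Z_i|^2)x_i-\omega y_i+K\Big(\frac1{d_i}\sum_jA_{ij}x_j-\beta x_i\Big),\\
\dot y_i&=(1-|Z_i|^2)y_i+\omega x_i+K\alpha\Big(\frac1{d_i}\sum_jA_{ji}\,y_j(t-\tau)-\beta y_i\Big),
\end{aligned}\tag{1}
$$

where $K,\omega,\tau,\alpha>0$ and $0\le\beta\le1$. The ring of [10] has $A_{i,i+1}=1$, with indices modulo $N$, and no other links. By *global AD* we mean that the origin is Lyapunov stable and attracts every continuous initial history.

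Put $a=Kβ-1$. When $a>0$, define

$$R=\sqrt{K^2-a^2},\qquad \theta=\arccos(a/K)\in(0,\pi/2).$$

Our main result concerns the condition

$$\boxed{\;a>0\quad\text{and}\quad \operatorname{dist}(\omega\tau,2\pi\mathbb Z)\ \ge\ R\tau+2\theta.\;}\tag{2}$$

**Theorem 1.** *Let $\alpha=1$.*

1. *If (2) holds, global AD occurs on every balanced network. If the inequality is strict, all characteristic roots satisfy $\operatorname{Re}\lambda\le-c<0$, with $c$ independent of the network.*
2. *If (2) fails, the origin is linearly unstable on every sufficiently long ring.*
3. *In both cases the origin is the only steady state on every balanced network.*

The proof is in Sect. 2.2. We first give a criterion valid for all $\alpha$.

Use the inner product $\langle u,v\rangle=\sum_id_i\bar u_iv_i$, summed over both components for $Z=(x,y)$. The matrix $P_{ij}=A_{ij}/d_i$ has adjoint $P^*_{ij}=A_{ji}/d_i$. Balance and the Cauchy–Schwarz inequality give $\|P\|\le1$. Let $J(x,y)=(-y,x)$ and $a_\alpha=K\alpha\beta-1$. Then (1) reads $(\mathcal HZ)_i=-|Z_i|^2Z_i$, where the linear operator $\mathcal H$ has the Fourier symbol

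$$H(\nu)=i\nu-\omega J+\operatorname{diag}\big(a-KP,\ a_\alpha-K\alpha e^{-i\nu\tau}P^*\big).$$

On the ring, the modes $Z_j\propto z^je^{\lambda t}$ with $z^N=1$ have the characteristic equation

$$\Delta(\lambda,z)=(\lambda+a-Kz)(\lambda+a_\alpha-K\alpha z^{-1}e^{-\lambda\tau})+\omega^2=0.\tag{3}$$

The criterion applies the multiplier method of Popov [12] and of Zames and Falb [13]; see [14] for vector nonlinearities. We prove the non-strict form that we need.

**Lemma.** *Suppose that, for some $\Gamma>0$ and $\gamma\ge0$, the symbol*

$$M(\nu)=i\nu-\omega J+\Gamma+\tfrac\gamma2(1-e^{-i\nu\tau})$$

*satisfies*

$$\operatorname{Re}\langle M(\nu)Z,H(\nu)Z\rangle\ge0\qquad(\nu\in\mathbb R,\ Z\in\mathbb C^{2N}).\tag{4}$$

*Then global AD occurs.*

*Proof.* Choose $m$ larger than all initial amplitudes, with $m^2>1+K(1+\alpha)$. If some $|Z_i|$ reached $m$ for the first time, (1) would give $d|Z_i|^2/dt<0$ there. Hence solutions and their derivatives stay bounded.

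Now let $Z$ be a solution defined and bounded on all of $\mathbb R$. Put $E=\sum_id_i|Z_i|^4$, and let $\mathcal M$ be the operator with symbol $M$. Using $Z_i\cdot JZ_i=0$ and $r^3s\le(3r^4+s^4)/4$, we get

$$-\langle\mathcal MZ,\mathcal HZ\rangle\ge\tfrac14\dot E+\Gamma E+\tfrac\gamma8\big(E(t)-E(t-\tau)\big).\tag{5}$$

Let $k(t)$ equal $1$ on $[t_1,t_2]$, vanish outside $[t_1-1,t_2+1]$, and be linear in between. By (4) and Plancherel's theorem, $\int\langle\mathcal M(kZ),\mathcal H(kZ)\rangle\,dt\ge0$. Apply (5) on $[t_1+\tau,t_2]$. Everything except $\Gamma E$ contributes only end terms, so

$$\Gamma\int_{t_1+\tau}^{t_2}E\,dt\le c_0\max_{j=1,2}\ \sup_{|t-t_j|\le1+\tau}\|Z(t)\|^2,$$

with $c_0$ independent of $t_1,t_2$. Thus $E$ is integrable. It is also uniformly continuous, so $Z\to0$ as $t\to\pm\infty$. Letting $t_1\to-\infty$ and $t_2\to\infty$ in the same inequality gives $Z\equiv0$.

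If a bounded set of histories were not attracted uniformly to zero, time shifts and the Arzelà–Ascoli theorem would produce a nonzero bounded solution on $\mathbb R$. Attraction is therefore uniform. Together with continuous dependence on finite time intervals, this gives Lyapunov stability. ∎

### 2.1 Landau-Stuart networks with asymmetric coupling

We first take $\omega$ large with $K$ and $\omega\tau$ fixed. This is the counterpart, for cyclic coupling, of the averaging regime of [9].

**Theorem 2.** *Fix $K,\alpha,\beta$ and $\varphi=\omega\tau$, and put*

$$\mu=K\beta(1+\alpha)-2-K|1+\alpha e^{i\varphi}|.$$

*If $\mu>0$, there is $\omega_0$, independent of the network, such that global AD occurs on every balanced network for $\omega\ge\omega_0$. If $\mu<0$, then for each sufficiently large $\omega$ the origin is linearly unstable on all sufficiently long rings.*

*Proof.* Let $\mu>0$. Write $H=B+L$, where $B=i\nu-\omega J$ is skew-adjoint and $\|L\|\le\ell=1+2K(1+\alpha)$. Take $\gamma=0$ and $\Gamma=\ell^2/\mu$. For a unit vector $Z$ and $r=\|BZ\|$,

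$$\operatorname{Re}\langle MZ,HZ\rangle\ge r^2-\ell r+\Gamma\operatorname{Re}\langle Z,LZ\rangle .$$

This is nonnegative if $r\ge\ell+\Gamma$.

Suppose $r<\ell+\Gamma$. By complex conjugation we may take $\nu\ge0$. The eigenvalues of $B$ are $i(\nu\mp\omega)$, on the vectors $(u,\mp iu)$. Hence $|\nu-\omega|\le r$, and

$$\nu\tau=\varphi+O(1/\omega),\qquad Z=(u,-iu)/\sqrt2+O(1/\omega),\qquad \|u\|=1,$$

with constants independent of the network. Therefore

$$2\operatorname{Re}\langle Z,LZ\rangle=a+a_\alpha-K\operatorname{Re}\big[(1+\alpha e^{i\varphi})\langle u,Pu\rangle\big]+O(1/\omega)\ge\mu/2$$

for large $\omega$. Since $r^2-\ell r\ge-\ell^2/4$, condition (4) follows.

Let $\mu<0$. Choose $|z|=1$ with $z(1+\alpha e^{i\varphi})\ge0$. As $\omega\to\infty$, locally uniformly in $s$,

$$\frac{\Delta(i\omega+s,z)}{i\omega}\to2s+a+a_\alpha-Kz-K\alpha z^{-1}e^{-i\varphi}.$$

The limit has a zero with $\operatorname{Re}s=-\mu/2>0$. By Rouché's theorem an unstable root exists for large $\omega$, and it persists when $z$ is replaced by a nearby $N$th root of unity. ∎

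The maximum of $\mu$ over $\varphi$ is $K[\beta(1+\alpha)-|1-\alpha|]-2$. For $\beta<1$, it is positive for some $K$ exactly when

$$\frac{1-\beta}{1+\beta}<\alpha<\frac{1+\beta}{1-\beta}.$$

In this limit, death in long rings is thus removed by making the delayed channel either sufficiently strong or sufficiently weak.

### 2.2 Landau-Stuart networks with feedback

We now set $\alpha=1$ and prove Theorem 1. Assume (2). We shall verify (4) with

$$\Gamma=a,\qquad \gamma=\frac{K^2}{a+K^2\tau/2}.$$

Steps 1–3 use only $0<a<K$, the inequality in (2), and $\|P\|\le1$. In these steps we multiply $a,K,R,\omega,\nu,\gamma$ by $\tau/2$, which amounts to taking $\tau=2$. Then

$$\gamma=\frac{K^2}{a+K^2}<1,\qquad \operatorname{dist}(\omega,\pi\mathbb Z)\ge R+\theta,\qquad R+\theta\le\frac\pi2.\tag{6}$$

Write $S=\sin\nu$, $C=\cos\nu$ and $\eta=\gamma S$.

**Step 1: a scalar inequality.** We claim that, for all real $\nu$ and $\xi=\nu-\omega$,

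$$q=\xi^2-R^2+2\eta(aS+\xi C)\ge0.\tag{7}$$

Regard $q$ as a function of $(\xi,\omega)$. It is $\pi$-periodic in $\omega$ and unchanged when both signs are reversed. So we may take $\xi=-X\le0$ and $R+\theta\le\omega\le\pi-R-\theta$. With $a+iX=\rho e^{i\chi}$ and $0\le\chi<\pi/2$,

$$q=X^2-R^2+\gamma\big[a-\rho\cos(2\nu-\chi)\big].$$

The function $\zeta(X)=2\theta+2(R-X)-\chi$ is decreasing and at most $\pi$. Also $\zeta\le2\nu-\chi\le2\pi-\zeta$. Hence

$$q\ge X^2-R^2+\gamma\big(a-\Psi(X)\big),\qquad \Psi=\rho\cos(\max\{\zeta,0\}).$$

At $X=R$ we have $\rho=K$ and $\chi=\zeta=\theta$, so this lower bound vanishes. It suffices to show that $\Psi'/X$ is at least $2/\gamma$ for $0<X<R$ and at most $2/\gamma$ for $X>R$. Note that $2/\gamma=2+(\sin2\theta)/R$.

Where $\zeta\ge0$, differentiation gives

$$\frac{\Psi'}X=\frac{\sin v}{X}+2\,\frac{\sin\zeta}{\sin\chi},\qquad v=\pi-\chi-\zeta=(\pi-2\theta-2R)+2X\in(0,\pi).$$

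By (6), the first term is the product of the positive nonincreasing functions $(\sin v)/v$ and $v/X$. It equals $(\sin2\theta)/R$ at $X=R$.

For $X<R$ we have $\chi<\zeta\le\pi-\chi$, so the second term is at least $2$. For $X>R$ we have $0\le\zeta<\chi$, so it is at most $2$. Finally, $\Psi$ is continuously differentiable at $\zeta=0$, and beyond that point $\Psi'/X=1/\rho$ decreases. This proves (7).

**Step 2: mixing of the two senses of rotation.** Cyclic coupling mixes the two eigenspaces of $J$, so a stronger inequality is needed. Put

$$b=aS+\nu C,\qquad n=\nu+\eta C,\qquad D=\eta^2+2\eta b.$$

We claim that, for all real $\nu$ and $|w|\le1$,

$$\Phi(\nu,w)=\nu^2+\omega^2-R^2-\eta^2-2\omega nw+Dw^2\ge0.\tag{8}$$

Since $\Phi(-\nu,-w)=\Phi(\nu,w)$, take $\nu\ge0$. Then $|\eta|\le\nu$ and $n\ge0$, so we may take $0\le w\le1$. The cases $\nu=0$ and $w=0$ follow from $\omega>R$. The case $w=1$ is (7).

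Suppose $\nu\ge\pi$. At an interior minimum in $w$ we have $Dw=\omega n$. Using $n\le\nu+\frac12\le\sqrt2\,\nu$, we obtain there

$$\Phi\ge\nu^2+\omega^2-\omega n-R^2-1\ge\nu^2-\frac{n^2}4-\frac{\pi^2}4-1\ge\frac{\pi^2}4-1>0.$$

For $0<\nu<\pi$, we follow the curves on which $u=w\sin\nu\in(0,1]$ is constant. Let $\nu_0=\arcsin u$, and let $f(\nu)=\Phi(\nu,u/S)$ on $[\nu_0,\pi-\nu_0]$. At both ends $w=1$, so $f\ge0$ there. Differentiation gives

$$\tfrac12f'=\nu-\gamma^2SC-\gamma u^2U-\omega u(V-\gamma S),\qquad U=\frac{\nu-SC}{S^2},\quad V=\frac{S-\nu C}{S^2}.\tag{9}$$

There are three cases.

*(a) $\nu\le\pi/2$ and $\omega\le\pi/2$.* The function $SV=1-\nu\cot\nu$ is convex, since its second derivative is $U'=2V/S\ge0$. Hence $0\le SV\le2\nu/\pi$. Also $SV\le S^2$, because $\nu\ge SC$. Therefore

$$\omega u(V-\gamma S)=\omega w(SV-\gamma S^2)\le\omega w(1-\gamma)SV\le(1-\gamma)\nu.$$

Since $u^2U\le\nu-SC$, equation (9) gives $f'/2\ge\gamma(1-\gamma)SC\ge0$. Thus $f(\nu)\ge f(\nu_0)\ge0$.

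*(b) $\nu\le\pi/2$ and $\omega>\pi/2$.* Here $n\le\nu+SC\le\pi/2$. So $\partial\Phi/\partial\omega=2(\omega-nw)\ge0$ for $\omega\ge\pi/2$. The value $\omega=\pi/2$ satisfies (6), and the claim follows from (a).

*(c) $\pi/2<\nu<\pi$.* We show that $f'/\nu^2$ is nonincreasing. The function $S/\nu^2$ decreases. So does $(\nu-\gamma^2SC)/\nu^2$, whose derivative is

$$\nu^{-3}\big[-\nu(1+\gamma^2\cos2\nu)+2\gamma^2SC\big]\le0.$$

Next, with $t=1/\nu-\cot\nu>0$,

$$\nu U'-2U=\frac{-2C(\nu^2-S^2)}{S^3}\ge0,\qquad \frac{V'}V-\frac2\nu=\frac1t+2t-\frac4\nu\ge2\sqrt2-\frac8\pi>0.$$

Thus $U/\nu^2$ and $V/\nu^2$ increase, and (9) gives the stated monotonicity. Hence $f'$ can change sign only from positive to negative, and the minimum of $f$ on $[\pi/2,\pi-\nu_0]$ is at an end. We have already shown $f\ge0$ at both ends. This proves (8).

**Step 3: the network inequality.** Put $G=e^{i\nu}(a+i\nu-\omega J)$ and $Q=e^{i\nu}P$. Then

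$$e^{i\nu}M=G+i\eta,\qquad e^{i\nu}H=G-K\operatorname{diag}(Q,Q^*).$$

The left side of (4) is real-affine in $Q$. By the singular value decomposition, every matrix of norm at most one is an average of two unitary matrices. We may therefore take $Q$ unitary and diagonalize it. This leaves the case $Q=e^{i\psi}$, with $Z$ a unit vector in $\mathbb C^2$.

Let $s_1=-iJ$, $s_3=\operatorname{diag}(1,-1)$ and $s_2=is_1s_3$. These are the Pauli matrices up to order and sign, so the real numbers $w_k=\langle Z,s_kZ\rangle$ satisfy $w_1^2+w_2^2+w_3^2=1$. Write $w=w_1$ and $p=aC-\nu S$. Then

$$G=(p+\omega Ss_1)+i(b-\omega Cs_1),\qquad g:=\|GZ\|^2=a^2+\nu^2+\omega^2-2\omega\nu w.$$

Since $\operatorname{diag}(Q,Q^*)=\cos\psi+is_3\sin\psi$, expansion gives

$$\operatorname{Re}\langle MZ,HZ\rangle=g+\eta(b-\omega Cw)-K\Big[(p+\omega Sw)\cos\psi+\big(\omega Sw_2+(b+\eta)w_3\big)\sin\psi\Big].$$

By the Cauchy–Schwarz inequality, the square bracket is at most $\sqrt Y$, where

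$$Y=(p+\omega Sw)^2+(1-w^2)\big(\omega^2S^2+(b+\eta)^2\big).$$

The identities $p^2+b^2=a^2+\nu^2$ and $bC-pS=\nu$ yield

$$g-Y=(wb-\omega C)^2-(1-w^2)D.$$

Using $2K\sqrt Y\le K^2+Y$, we conclude that

$$2\operatorname{Re}\langle MZ,HZ\rangle\ge(g-K^2)+(g-Y)+2\eta(b-\omega Cw)=(wb-\omega C)^2+\Phi(\nu,w)\ge0.$$

Thus (4) holds, and the Lemma gives global AD. We return to the original units.

**Step 4: the decay rate.** If (2) is strict, it still holds with $a$ replaced by $a'=a-\delta>0$, for small $\delta>0$ and fixed $K$. Let $M'$ and $H'=H-\delta$ be the corresponding symbols. By Step 3,

$$\operatorname{Re}\langle M'Z,HZ\rangle\ge\delta\operatorname{Re}\langle M'Z,Z\rangle\ge\delta a'\|Z\|^2.\tag{10}$$

This remains true when $P$ is replaced by $\kappa P$ with $0\le\kappa\le1$. So no characteristic root reaches the imaginary axis as $\kappa$ increases, and roots in the right half-plane are bounded a priori. At $\kappa=0$ the roots are $-a\pm i\omega$. Hence all roots are stable at $\kappa=1$.

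Inequality (10) bounds $\|H(\nu)^{-1}\|$ on bounded sets of $\nu$, and the term $i\nu$ bounds it for large $|\nu|$. Both bounds are independent of the network. Replacing $i\nu$ by $i\nu-\epsilon$ changes $H$ by $O(\epsilon)$ uniformly. This gives a common root-free strip and completes part 1.

**Step 5: instability outside the islands.** Suppose (2) fails, and put $h=\tau/2$. We first find $\lambda_0$ such that

$$\operatorname{Re}\lambda_0>0,\qquad\lambda_0+a-i\omega=\pm Ke^{-\lambda_0h}.\tag{11}$$

For $|\psi|\le\pi/2$, let $\rho(\psi)>0$ be the unique solution of $\rho\,e^{h(\rho\cos\psi-a)}=K$. It is continuous and even in $\psi$. The number $\lambda=i\omega-a+\rho e^{i\psi}$ solves the equation in (11) whenever

$$\omega h+\psi+h\rho\sin\psi\in\pi\mathbb Z.\tag{12}$$

If $a\le0$, then $\operatorname{Re}\lambda>0$ for $|\psi|<\pi/2$. On this range the left side of (12) covers an interval longer than $\pi$.

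If $a>0$, then $\operatorname{Re}\lambda>0$ for $|\psi|<\theta$, and $\rho(\pm\theta)=K$. On this range the left side of (12) covers the open interval with centre $\omega h$ and radius $\theta+hR$. That interval contains a multiple of $\pi$, because (2) fails. So $\lambda_0$ exists in both cases.

We now use a double spatial root, as in the theory of absolute instability [15]. With $z_0=\pm e^{-\lambda_0h}$, equations (3) and (11) give

$$\Delta(\lambda_0,z)=-K(\lambda_0+a)\frac{(z-z_0)^2}{z},\qquad|z_0|<1.$$

As $z$ goes round the unit circle, this function either vanishes identically or winds once around zero. For large real $\lambda$, the winding number of $\Delta(\lambda,\cdot)$ is zero. Join $\lambda_0$ to such a value by a segment in the right half-plane. At some point $\lambda_1$ of the segment, $\Delta(\lambda_1,z_1)=0$ with $|z_1|=1$.

By Rouché's theorem, an unstable root persists for all $z$ on an arc around $z_1$. For every large $N$ this arc contains an $N$th root of unity. This proves part 2.

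**Step 6: steady states.** At a steady state, put $T=\operatorname{diag}(a+|Z_i|^2)-KP$. Then (1) gives $Tx=-\omega y$ and $T^*y=\omega x$. Consequently

$$-\omega\|y\|^2=\langle y,Tx\rangle=\langle T^*y,x\rangle=\omega\|x\|^2,$$

so $x=y=0$. This proves part 3. ∎

**Death islands and critical feedback.** Condition (2) describes the islands

$$\frac{2m\pi+2\theta}{\omega-R}\le\tau\le\frac{2(m+1)\pi-2\theta}{\omega+R},\qquad m=0,1,2,\dots,\quad R<\omega.\tag{13}$$

These curves are the known linear boundaries for two diffusively coupled oscillators with delay $\tau/2$ [2,4], whose characteristic equation appears in (11). Theorem 1 shows that they also govern the nonlinear cyclic network.

Both $R$ and $\theta$ increase as $\beta$ decreases, so the islands shrink monotonically. Island $m$ is present at a given $K$ exactly when $(2m+1)\pi R\le(\pi-2\theta)\omega$. Put $\varepsilon=\pi/2-\theta$, so that $K=1/(\beta-\sin\varepsilon)$ and $R=K\cos\varepsilon$. For $\beta<1$, it follows that island $m$ is nonempty exactly when $\beta\ge\beta_c\big(\omega/(2m+1)\big)$, where

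$$\beta_c(\omega)=\inf_{0<\varepsilon<\pi/2}\Big(\sin\varepsilon+\frac{\pi\cos\varepsilon}{2\omega\varepsilon}\Big).\tag{14}$$

The infimum is attained whenever it is below one. For large $\omega$ the minimizer is $O(\omega^{-1/2})$, and expansion gives

$$\beta_c(\omega)=\sqrt{2\pi/\omega}\,\big(1+O(1/\omega)\big).$$

For $\beta<\beta_c(\omega)$ and any fixed $K$ and $\tau$, every sufficiently long ring has bounded solutions and no stable steady state. In particular, the loss of AD cannot lead to an inhomogeneous steady state.

These formulas agree with the simulations reported in [10] for $\omega=15$ and $N=100$. For $K=10$ and $\beta=1$, equation (13) gives approximately $0.085\le\tau\le0.278$, and death was observed there at $\tau=0.15$. Equation (14) gives $\beta_c(15)\approx0.62$, and oscillation was observed at $\beta=0.6$.

## 3 Conclusion

For delayed cyclic coupling with equal channel strengths, condition (2) is necessary and sufficient for global amplitude death on all balanced networks. Long rings are the hardest of these networks to quench. Their death islands are given by (13), and their revival threshold by (14). For unequal strengths, the sign of $\mu$ decides the same question at high frequency.

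A particular finite network may have a larger death region than (2). The exact region for $\alpha\ne1$ at moderate frequency and the form of the revived attractor are not determined here. The unbalanced two-oscillator model and the Lorenz oscillators of [10] also lie outside our analysis.
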